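\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{df}{Definition}[section]
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\be}{\boldsymbol{e}_{3}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}

\begin{document}

\title{\bf A Short Proof of Global Solvability for \\
a Vortex Filament on a Slanted Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
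\maketitle
\vspace*{-0.5cm}

\begin{abstract}
We give a short, self-contained proof of Aiki's theorem that the Localized
Induction Equation on an interval, with the tangent fixed at both ends, has a
unique time-global solution whose tangent lies in $H^{l+3}$, for every
$l\geq 0$. The solution is built from the cubic Schr\"odinger equation with the
Neumann condition. A comparison argument at the end-points deals with the
compatibility conditions of all orders. No regularization, approximation of the
initial datum, or dispersive estimate is used.
\end{abstract}

\section{Introduction and Problem Setting}

When the vorticity of an incompressible, inviscid fluid is confined to a thin
tube, the tube is often idealized as a curve, called a vortex filament. This
paper concerns the following initial-boundary value problem for such a curve.
\begin{equation}
\left\{
\begin{array}{ll}
\bx_{t}=\bx_{s}\times\bx_{ss}, & s\in I,\ t>0,\\[2mm]
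\bx(s,0)=\bx_{0}(s), & s\in I,\\[2mm]
\bx_{s}(0,t)=\ba,\ \ \bx_{s}(1,t)=\be, & t>0.
\end{array}\right.
\label{slant}
\end{equation}
Here $I=(0,1)$, the point $\bx(s,t)\in\mathbf{R}^{3}$ is the position of the
filament at arc length $s$ and time $t$, $\ba$ is a given unit vector, and
$\be={}^{t}(0,0,1)$. The end $s=1$ slides on a horizontal plane, and the end
$s=0$ slides on a slanted plane with normal $\ba$.

The equation in (\ref{slant}) is the Localized Induction Equation (LIE), which
goes back to Da Rios \cite{DR}. Its solvability in Sobolev spaces was studied by
Nishiyama and Tani \cite{NT,TN}. Hasimoto \cite{H} discovered that the LIE can
be transformed into the cubic Schr\"odinger equation. Koiso \cite{K} made the
transformation rigorous at points of zero curvature by means of a parallel
frame; see also \cite{CSU,NSVZ}. Aiki and Iguchi \cite{AI} solved the problem on
the half-line by reflecting the filament and applying the theory on the whole
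line. Problem (\ref{slant}) was solved by Aiki \cite{A17}, in Sobolev spaces of
every sufficiently high integer order. That proof uses a parabolic
regularization, corrects the initial datum so that it is compatible with the
regularized problem, and controls the boundary terms in energy estimates of
every order, uniformly in the regularization parameter.

The work closest to ours is a later paper of Aiki \cite{A22}. It shows that, for
tangent vectors in $H^{3}$, the Hasimoto transformation matches (\ref{slant})
with the Neumann problem for the Schr\"odinger equation in $H^{2}$. The
solvability of the two problems is quoted there from \cite{A17} and from
Bourgain \cite{B}, the latter after an even periodic extension. This offers a
second route to the lowest-order case of the theorem of \cite{A17}. Higher
regularity and the higher compatibility conditions are not covered by that
correspondence.

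We prove the whole theorem of \cite{A17}, without using any result of the papers
above. The frame is taken from \cite{H,K}, and the passage to the Neumann
problem from \cite{A22}. Our main addition is Lemma \ref{transfer}, which
translates the compatibility conditions of all orders without expanding them: we
compare the given datum with one for which a solution has already been
constructed. We also shorten the rest of the route. Only one direction of the
transformation is needed. The frame is obtained from a single linear ordinary
differential equation in $t$, where \cite{A22} integrates in $s$, and both
boundary conditions and the continuity in the top norm follow at once. Finally,
the elementary theory of the Schr\"odinger equation suffices in place of
\cite{B}.

As in \cite{A17}, we work with the tangent $\bv=\bx_{s}$. With
$\bv_{0}=\bx_{0s}$, it satisfies
\begin{equation}
\left\{
\begin{array}{ll}
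\bv_{t}=\bv\times\bv_{ss}, & s\in I,\ t>0,\\[2mm]
\bv(s,0)=\bv_{0}(s), & s\in I,\\[2mm]
\bv(0,t)=\ba,\ \ \bv(1,t)=\be, & t>0.
\end{array}\right.
\label{vslant}
\end{equation}
Conversely, if $\bv$ solves (\ref{vslant}), then
$\bx=\bx_{0}+\int_{0}^{t}\bv\times\bv_{s}\,{\rm d}\tau$ satisfies $\bx_{s}=\bv$
and solves (\ref{slant}).

The paper is arranged as follows. Section 2 fixes the notation and states the
theorem. Section 3 solves the Neumann problem, and Section 4 turns its solutions
into filaments. Section 5 shows that every compatible initial datum is reached
in this way, and proves uniqueness.

\section{Function Spaces, Notations, and Main Theorem}

We write $H^{n}=H^{n}(I)$ for the Sobolev space of scalar, vector or matrix
valued functions. The $L^{2}$ norm is $\|\cdot\|$, the real part of the $L^{2}$
inner product is $(\cdot,\cdot)$, and
$\|f\|_{n}^{2}=\sum_{j\leq n}\|\partial_{s}^{j}f\|^{2}$. Recall that
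$H^{1}\subset C(\overline{I})$, and that multiplication is continuous from
$H^{p}\times H^{q}$ to $H^{q}$ for integers $q\geq 0$ and $p\geq\max\{q,1\}$.
We abbreviate $C^{j}([0,\infty);X)$ to $C^{j}(X)$, and $[r]$ is the integer part
of $r$.

For $\xi\in\mathbf{R}^{3}$, let $A(\xi)$ be the skew-symmetric matrix defined by
$A(\xi)\eta=\xi\times\eta$. For $\xi,\eta\in\mathbf{R}^{3}$ and $F\in SO(3)$,
\begin{equation}
A(\xi)A(\eta)-A(\eta)A(\xi)=A(\xi\times\eta),\qquad A(F\xi)F=FA(\xi).
\label{alg}
\end{equation}
We identify $\mathbf{C}$ with the plane orthogonal to $\be$, so that
$\ii\xi=\be\times\xi$ for $\xi\in\mathbf{C}$. The products $\cdot$ and $\times$
are always those of $\mathbf{R}^{3}$.

\medskip
To state the compatibility conditions, put $\bP_{0}(\bv)=\bv$ and
\[
\bP_{m}(\bv)=\sum_{j=0}^{m-1}\binom{m-1}{j}\,
\bP_{j}(\bv)\times\partial_{s}^{2}\bP_{m-1-j}(\bv)\qquad(m\geq 1).
\]
By the Leibniz rule, $\partial_{t}^{m}\bv=\bP_{m}(\bv)$ for a sufficiently
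regular solution of $\bv_{t}=\bv\times\bv_{ss}$. By induction on $m$, the terms
with $j\geq 1$ involve derivatives of order at most $2m-2$, and
\begin{equation}
\bP_{m}(\bv)=A(\bv)^{m}\partial_{s}^{2m}\bv
+\big(\mbox{a polynomial in }\bv,\bv_{s},\dots,\partial_{s}^{2m-1}\bv\big).
\label{lead}
\end{equation}

\begin{df}
A datum $\bv_{0}\in H^{2m+1}$ satisfies the compatibility conditions for
{\rm (\ref{vslant})} up to order $m$ if $\bv_{0}(0)=\ba$, $\bv_{0}(1)=\be$, and
$\bP_{j}(\bv_{0})$ vanishes at $s=0$ and $s=1$ for $1\leq j\leq m$.
\end{df}

\begin{Th}
\label{TH}
Let $l\geq 0$ be an integer. Suppose that $\bv_{0}\in H^{l+3}$ satisfies
$|\bv_{0}|\equiv 1$ and the compatibility conditions up to order
$[\frac{l+2}{2}]$. Then {\rm (\ref{vslant})} has a unique solution
\[
\bv\in\bigcap_{j=0}^{[\frac{l+3}{2}]}C^{j}\big([0,\infty);H^{l+3-2j}(I)\big),
\]
and this solution satisfies $|\bv|\equiv 1$.
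\end{Th}
The statement in \cite[Theorem 2.2]{A17} assumes the conditions up to order
$[\frac{l+3}{2}]$. For even $l$ the two orders coincide. For odd $l$ the extra
condition involves the trace of $\partial_{s}^{l+3}\bv_{0}$, which need not
exist, and we do not need it. Thus Theorem \ref{TH} contains that statement.

\section{The Neumann problem and its compatibility conditions}

Our auxiliary problem, for a complex-valued function $\psi$, is
\begin{equation}
\left\{
\begin{array}{ll}
\psi_{t}=\ii\big(\psi_{ss}+\frac{1}{2}|\psi|^{2}\psi\big),
& s\in I,\ t>0,\\[2mm]
\psi(s,0)=\psi_{0}(s), & s\in I,\\[2mm]
\psi_{s}(0,t)=\psi_{s}(1,t)=0, & t>0.
\end{array}\right.
\label{nls}
\end{equation}
Its compatibility conditions are linear. They define the space
\[
X^{n}=\big\{f\in H^{n}(I;\mathbf{C})\ :\
\partial_{s}^{j}f(0)=\partial_{s}^{j}f(1)=0\ \mbox{ for all odd }j<n\big\}.
\]
These conditions say exactly that the even $2$-periodic extension of $f$ has no
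jumps in its derivatives of order less than $n$. Hence $X^{n}$ is identified
with the space of even functions in $H^{n}(\mathbf{R}/2\mathbf{Z})$. In
particular, the Fourier multipliers $U(t)=\exp(\ii t\partial_{s}^{2})$ form a
strongly continuous group of isometries of $X^{n}$. For $n\geq 1$, the space
$X^{n}$ is closed under conjugation and products, and
\begin{equation}
\|fg\|_{n}\leq C\big(\|f\|_{1}\|g\|_{n}+\|f\|_{n}\|g\|_{1}\big)
\qquad(f,g\in X^{n}).
\label{tame}
\end{equation}
Indeed, the Fourier coefficients $f_{j}$ of $f$ satisfy
$\sum|f_{j}|\leq C\|f\|_{1}$, so (\ref{tame}) follows from
$(1+|j+k|)^{n}\leq C(1+|j|)^{n}+C(1+|k|)^{n}$ and Young's convolution
inequality.

The next result is well known, and we include the standard proof.

\begin{pr}
\label{exnls}
If $n\geq 2$ and $\psi_{0}\in X^{n}$, then {\rm (\ref{nls})} has a global
solution $\psi\in C(X^{n})\cap C^{1}(L^{2})$.
\end{pr}
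\begin{pf}
By (\ref{tame}), the map $N(\psi)=\frac{\ii}{2}|\psi|^{2}\psi$ is Lipschitz on
bounded subsets of $X^{n}$, and
$\|N(\psi)\|_{n}\leq C\|\psi\|_{1}^{2}\|\psi\|_{n}$. The contraction principle
therefore solves
\begin{equation}
\psi(t)=U(t)\psi_{0}+\int_{0}^{t}U(t-\tau)N(\psi(\tau))\,{\rm d}\tau
\label{duh}
\end{equation}
in $C([0,T];X^{n})$, with $T>0$ depending only on a bound for
$\|\psi_{0}\|_{n}$. It remains to show that $\|\psi(t)\|_{n}$ stays bounded on
bounded time intervals.

Since $n\geq 2$, the solution is $C^{1}$ in time with values in $L^{2}$ and
satisfies (\ref{nls}). Dividing the identity
\[
\|\psi_{s}(t')\|^{2}-\|\psi_{s}(t)\|^{2}
=-\big(\psi_{ss}(t')+\psi_{ss}(t),\,\psi(t')-\psi(t)\big)
\]
by $t'-t$, we obtain $\ddt\|\psi_{s}\|^{2}=-2(\psi_{ss},\psi_{t})$. Thus, with
$w=\psi_{ss}+\frac{1}{2}|\psi|^{2}\psi$,
\[
\ddt\|\psi\|^{2}=2(\psi,\ii w)=0,\qquad
\ddt\Big(\|\psi_{s}\|^{2}-\frac{1}{4}\|\psi\|_{L^{4}}^{4}\Big)=-2(w,\ii w)=0.
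\]
As $\|\psi\|_{L^{4}}^{4}\leq\|\psi\|_{L^{\infty}}^{2}\|\psi\|^{2}
\leq C\|\psi\|^{3}\|\psi\|_{1}$, these two conservation laws bound
$\|\psi(t)\|_{1}$ independently of $t$. Now (\ref{duh}) and Gronwall's
inequality give $\|\psi(t)\|_{n}\leq e^{Ct}\|\psi_{0}\|_{n}$, where $C$ depends
only on $n$ and $\|\psi_{0}\|_{1}$.
\end{pf}

\section{Construction of a filament from a solution of (\ref{nls})}

In this section the initial tangent is given as the third column of a frame, and
the boundary values are whatever that column takes at the end-points.

\begin{pr}
\label{constr}
Let $n\geq 2$ and $\psi_{0}\in X^{n}$. Let $F_{0}\in H^{n+1}$ take values in
$SO(3)$ and satisfy $F_{0s}=F_{0}A(\psi_{0})$, and put $\bv_{0}=F_{0}\be$. Then
$\bv_{t}=\bv\times\bv_{ss}$ has a solution
\[
\bv\in\bigcap_{0\leq 2j\leq n+1}C^{j}(H^{n+1-2j})
\]
with $|\bv|\equiv 1$ and $\bv(\cdot,0)=\bv_{0}$, whose values at $s=0,1$ are
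independent of $t$. Moreover,
\begin{equation}
\bP_{m}(\bv_{0})|_{s=0,1}=\zero\qquad\mbox{for }1\leq m\leq n/2.
\label{nec}
\end{equation}
\end{pr}
\begin{pf}
Take $\psi$ from Proposition \ref{exnls} and set
\[
\bbeta=\be\times\psi_{s}-\tfrac{1}{2}|\psi|^{2}\be\in C(H^{1}).
\]
Since $\psi\cdot\be=0$, we have
$\psi\times\bbeta=(\psi\cdot\psi_{s})\be+\frac{1}{2}|\psi|^{2}\be\times\psi$.
The equation in (\ref{nls}) therefore reads
\begin{equation}
\psi_{t}=\bbeta_{s}+\psi\times\bbeta.
\label{zc}
\end{equation}
Let $F\in C^{1}(H^{1})$ be the solution of the linear ordinary differential
equation
\[
F_{t}=FA(\bbeta),\qquad F|_{t=0}=F_{0}
\]
in the Banach algebra of $3\times 3$ matrices with entries in $H^{1}$. As
$A(\bbeta)$ is skew-symmetric, $F$ takes values in $SO(3)$. The function
$G=F_{s}-FA(\psi)$ belongs to $C^{1}(L^{2})$ and vanishes at $t=0$. By
(\ref{alg}) and (\ref{zc}),
\[
G_{t}=GA(\bbeta)+FA(\bbeta_{s}+\psi\times\bbeta-\psi_{t})=GA(\bbeta).
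\]
Hence $G=0$, that is, $F_{s}=FA(\psi)$. Because $\psi\in C(H^{n})$, this
identity improves $F\in C(H^{j})$ to $F\in C(H^{j+1})$ for $1\leq j\leq n$. So
$F\in C(H^{n+1})$.

Define the unit vector field $\bv=F\be\in C(H^{n+1})\cap C^{1}(H^{1})$. Then
$\bv\times\bv_{s}=F\big(\be\times(\psi\times\be)\big)=F\psi$, and consequently
\[
\bv\times\bv_{ss}=(F\psi)_{s}=F(\psi\times\psi+\psi_{s})=F\psi_{s}
=F(\bbeta\times\be)=\bv_{t}.
\]
This is the required equation. It also shows that $\bv_{t}=F\psi_{s}=\zero$ at
$s=0,1$.

If $\bv\in C^{j}(H^{n+1-2j})$ and $2j\leq n-1$, then
$\bv_{t}=\bv\times\bv_{ss}\in C^{j}(H^{n-1-2j})$, so
$\bv\in C^{j+1}(H^{n-1-2j})$. By induction $\bv$ lies in the stated class.
Finally, for $1\leq m\leq n/2$ we have $\bv\in C^{m}(H^{1})$ and
$\partial_{t}^{m}\bv=\bP_{m}(\bv)$. The left-hand side vanishes at $s=0,1$, and
setting $t=0$ gives (\ref{nec}).
\end{pf}

\section{Unique solvability of problem (\ref{vslant})}

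Let $\bv_{0}$ be as in Theorem \ref{TH}, and put $n=l+2$. Thus
$\bv_{0}\in H^{n+1}$, and $\bP_{m}(\bv_{0})|_{s=0,1}=\zero$ for
$1\leq m\leq n/2$.

\subsection{Transformation of the initial datum}

\begin{lm}
\label{frame}
There are $\psi_{0}\in H^{n}(I;\mathbf{C})$ and an $SO(3)$-valued
$F_{0}\in H^{n+1}$ such that $F_{0s}=F_{0}A(\psi_{0})$ and $F_{0}\be=\bv_{0}$.
\end{lm}
\begin{pf}
Put $\bomega=\bv_{0}\times\bv_{0s}\in H^{n}$. Choose $F_{0}(0)\in SO(3)$ with
$F_{0}(0)\be=\bv_{0}(0)$, and solve the linear equation
$F_{0s}=A(\bomega)F_{0}$. The solution takes values in $SO(3)$, and the equation
shows that it belongs to $H^{n+1}$. Since $|\bv_{0}|\equiv 1$, we also have
$\bv_{0s}=A(\bomega)\bv_{0}$, so $F_{0}\be=\bv_{0}$ by uniqueness for linear
ordinary differential equations. Set $\psi_{0}={}^{t}F_{0}\,\bomega\in H^{n}$.
Then $\psi_{0}\cdot\be=\bomega\cdot\bv_{0}=0$, and
$F_{0}A(\psi_{0})=A(\bomega)F_{0}=F_{0s}$ by (\ref{alg}).
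\end{pf}

\begin{lm}
\label{transfer}
The function $\psi_{0}$ of Lemma {\rm \ref{frame}} belongs to $X^{n}$.
\end{lm}
\begin{pf}
Fix an end-point $\sigma\in\{0,1\}$. We prove by induction on $m$, for
$1\leq m\leq n/2$, that $\xi:=\partial_{s}^{2m-1}\psi_{0}(\sigma)$ is zero.

By the induction hypothesis, which is empty for $m=1$, the Taylor polynomial of
$\psi_{0}$ of degree $2m-2$ at $\sigma$ is even in $s-\sigma$. Multiply it by a
smooth cut-off function equal to $1$ near $\sigma$ and to $0$ near the other
end-point. The product $\tilde{\psi}_{0}$ belongs to $X^{n}$. Define
$\tilde{F}_{0}$ and $\tilde{\bv}_{0}$ by
\[
\tilde{F}_{0s}=\tilde{F}_{0}A(\tilde{\psi}_{0}),\qquad
\tilde{F}_{0}(\sigma)=F_{0}(\sigma),\qquad
\tilde{\bv}_{0}=\tilde{F}_{0}\be.
\]
Then $\tilde{F}_{0}$ is smooth and $SO(3)$-valued, so Proposition \ref{constr}
applies and gives $\bP_{m}(\tilde{\bv}_{0})(\sigma)=\zero$.

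At $\sigma$, the derivatives of $\psi_{0}-\tilde{\psi}_{0}$ vanish up to order
$2m-2$, and the next one equals $\xi$. Differentiating the equations for $F_{0}$
and $\tilde{F}_{0}$ repeatedly, we see that the derivatives of
$F_{0}-\tilde{F}_{0}$ at $\sigma$ vanish up to order $2m-1$, and the next one
equals $F_{0}(\sigma)A(\xi)$. Hence the lower-order terms of (\ref{lead}) at
$\sigma$ are the same for $\bv_{0}$ and $\tilde{\bv}_{0}$. Using the
compatibility condition of order $m$ for $\bv_{0}$, and then (\ref{alg}), we
obtain
\begin{align*}
\zero&=\bP_{m}(\bv_{0})(\sigma)-\bP_{m}(\tilde{\bv}_{0})(\sigma)\\
&=A(\bv_{0}(\sigma))^{m}F_{0}(\sigma)(\xi\times\be)
=-F_{0}(\sigma)\big(\ii^{m+1}\xi\big).
\end{align*}
Therefore $\xi=0$.
\end{pf}

\subsection{Existence and uniqueness}

By Lemmas \ref{frame} and \ref{transfer}, Proposition \ref{constr} applies to
$\bv_{0}$ with $n=l+2$. It yields a global solution $\bv$ in the class of
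Theorem \ref{TH}, with $|\bv|\equiv 1$, $\bv(0,t)=\bv_{0}(0)=\ba$ and
$\bv(1,t)=\bv_{0}(1)=\be$.

Let $\bu\in C(H^{3})\cap C^{1}(H^{1})$ be any solution of (\ref{vslant}), and put
$\bz=\bu-\bv$. Then $\bz_{t}=\bu\times\bz_{ss}+\bz\times\bv_{ss}$, and both
$\bz$ and $\bz_{t}$ vanish at $s=0,1$. In particular
$\|\bz\|_{L^{\infty}}\leq\|\bz_{s}\|$. Two integrations by parts give
\[
\frac{1}{2}\ddt\|\bz_{s}\|^{2}=-(\bz_{ss},\bz_{t})
=-(\bz_{ss},\bz\times\bv_{ss})=(\bz_{s},\bz\times\bv_{sss})
\leq\|\bv_{sss}\|\,\|\bz_{s}\|^{2}.
\]
Since $\bz(\cdot,0)=\zero$, Gronwall's inequality shows that
$\bz_{s}\equiv\zero$, and hence $\bu=\bv$. The proof of Theorem \ref{TH} is
complete. \hfill$\Box$

\end{document}
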